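\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\OBC}{\mathcal{OBC}}
\newcommand{\AOBC}{\mathcal{AOBC}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ser}{\operatorname{Ser}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Basis theorems for $\AOBC$ in finite rank]{Basis theorems for the
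degenerate affine oriented Brauer-Clifford supercategory in finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan, Comes and Kujawa found a basis of diagrams for the degenerate affine
oriented Brauer-Clifford supercategory by letting it act on
$\fq(n)$-supermodules for large $n$. We study this action for a fixed $n$. In
every characteristic other than two, we determine exactly when the diagrams with
a given number of strands and a given bound on the dots stay independent. In
characteristic zero we give a basis for every monoidal quotient, and hence for
the supernatural transformations between translation superfunctors in every
rank. In odd characteristic we find all relations that hold in every rank, and
bases for the resulting quotients. We also determine the values of the bubbles
for which there is no nontrivial one-sided quotient.
\end{abstract}

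\maketitle

\section{Introduction}

\subsection{Overview}

Fix an algebraically closed field $\k$ whose characteristic is not two. We write
$p$ for the characteristic if it is positive, and put $p=\infty$ otherwise.

The degenerate affine oriented Brauer-Clifford supercategory $\AOBC$ was
introduced by Brundan, Comes and Kujawa \cite{BCK}. Its morphisms are linear
combinations of oriented string diagrams carrying open and closed dots, and the
main theorem of \cite{BCK} says that the normally ordered diagrams form a basis.
The supercategory is meant to describe the translation superfunctors of the Lie
superalgebra $\fq(n)$, through a monoidal superfunctor $\Psi_n$. The basis
theorem is proved by showing that, when $p=\infty$, each nonzero morphism has
nonzero image under $\Psi_n$ for large $n$. No single $n$ works for all
morphisms, so this does not give a basis for any particular $\fq(n)$.

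In this paper we prove basis theorems for a fixed $n$. Put
\begin{equation}\label{E:N}
N(n)=\sum_{i=1}^{n+1}\min(i,p),
\end{equation}
which is $\binom{n+2}{2}$ in characteristic zero. There are three main results.
\begin{itemize}
\item The normally ordered diagrams with $r$ strands and at most $d$ closed dots
remain independent under $\Psi_n$ \emph{if and only if} $d<p$ and $r+d<N(n)$
(Theorem~\ref{T:range}).
\item In characteristic zero, $\AOBC$ has a basis indexed by pairs of skew
shifted tableaux, together with Clifford monomials, which contains a basis of
\emph{every} tensor ideal. The nonzero proper tensor ideals are the kernels of
the $\Psi_n$, and every $\Psi_n$ is full (Theorem~\ref{T:zero}).
\item In odd characteristic, some nonzero morphisms are killed by all the
$\Psi_n$. We give generators for the ideal they form and a basis of diagrams for
the quotient. We do the same for the action on supermodules for the supergroups
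$Q(n)$. Both bases are independent in rank $n$ when $r+d<N(n)$
(Theorem~\ref{T:modular}).
\end{itemize}

\subsection{Motivation and applications}

Let $V$ be the natural $\fq(n)$-supermodule. In characteristic zero,
Theorem~\ref{T:zero} gives both a presentation and a basis for the full monoidal
supercategory generated by $V\otimes-$ and $V^*\otimes-$. One adds to $\AOBC$ the
single relation that the central idempotent of the Sergeev superalgebra labelled
by $(n+1,n,\dots,1)$ vanishes. In particular, the supernatural endomorphisms of
$V^{\otimes r}\otimes-$, filtered by degree in $U(\fq(n))$, have Hilbert series
\[
\sum_{\lambda/\mu}2^{2r-\ell(\lambda)+\ell(\mu)}\,g_{\lambda/\mu}^2\,t^{|\mu|}.
\]
The sum is over skew shifted shapes with $r$ boxes and $\ell(\lambda)\le n$, and
$g_{\lambda/\mu}$ is the number of standard tableaux.

In odd characteristic the picture resembles that of a modular enveloping
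algebra. There is a polynomial ring of bubbles which slide through all strands,
and $\AOBC$ is free over it on a set of restricted diagrams. Every ideal of this
ring gives a monoidal quotient.

Our main tool is an operator $\partial$ which compares the two ways of placing a
new strand beside a morphism. It preserves tensor ideals and removes one closed
dot. Its powers turn questions about $\AOBC$ into questions about finite Sergeev
superalgebras.

\subsection{One-sided quotients}

The cyclotomic quotients of \cite{BCK} are quotients by left tensor ideals, and
in them the generating series of the bubbles is rational. We prove a converse in
Theorem~\ref{T:simple}: if the bubbles are specialized to an irrational series,
then no nonzero proper left tensor ideal is left. As a consequence, an action of
$\AOBC$ is faithful as soon as it is faithful on bubbles.

\subsection{Connection to earlier work}

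Bases for affine walled Brauer-Clifford superalgebras, and a second proof of the
cyclotomic basis theorem, are due to Gao, Rui, Song and Su \cite{GRSS1,GRSS2}.
Frobenius, Heisenberg and quantum variants of $\AOBC$ are studied in
\cite{BSW,MS,BS,Sav}. Without closed dots, the action in finite rank is well
understood in characteristic zero: fullness comes from Sergeev duality
\cite{Ser,JK}, and Brown and Kujawa \cite{BrK} present the corresponding
supercategory of webs by killing the staircase idempotent. For tensor ideals in
other Brauer-type categories without dots, see \cite{Cou}.

Several of our ingredients are borrowed. Writing matrix covariants as partial
traces of tensor invariants is classical \cite{Pro}. The centralizers $Z_{r,d}$
below belong to the circle of ideas around Olshanski's centralizer construction
(see \cite{NS} for type Q), and the partial traces $\pi_d$ are modelled on
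Capelli elements \cite{Naz2}. The seminormal form is due to Nazarov \cite{Naz1}.
Lemma~\ref{L:Sergeev} is a quick consequence of work of Brundan and Kleshchev
\cite{BK}. The proof of Lemma~\ref{L:killed} is the familiar argument that a
modular trace sees only the $p'$-part of a group element.

\subsection{Future directions}

Two natural problems are not solved here. In odd characteristic we do not give a
basis for the image of a fixed $\Psi_n$ beyond the range $r+d<N(n)$. In
characteristic zero our basis is explicit, but its elements are linear
combinations of diagrams. It would be interesting to describe a subset of the
normally ordered diagrams which is a basis in rank $n$.

\section{The degenerate affine oriented Brauer-Clifford supercategory}

We use the language of monoidal supercategories as in \cite[\S2]{BCK}. All
ideals are understood to be $\Z_2$-graded.

\subsection{Diagrams}\label{SS:diagrams}

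The facts in this subsection are from \cite[\S\S3, 6]{BCK}. The supercategory
$\AOBC$ is generated by objects $\up,\down$, by an even cup, cap and crossing
$s$, by an even \emph{closed dot} $x:\up\to\up$, and by an odd \emph{open dot}
$c:\up\to\up$. The cup, cap and crossing satisfy the relations of the oriented
Brauer category, a circle with one open dot is zero, and
\begin{gather*}
c^2=1,\qquad s(c\otimes1)=(1\otimes c)s,\qquad xc=-cx,\\
(x\otimes1)s-s(1\otimes x)=1-c\otimes c.
\end{gather*}
Morphisms are filtered by \emph{degree}, the number of closed dots. Those of
degree zero form a rigid symmetric monoidal supercategory $\OBC$. Dots slide
around cups and caps, and closed dots pass through crossings modulo lower
degree. So $\gr\AOBC$ is also rigid symmetric monoidal.

The bubble $\Delta_k$ is the counterclockwise circle with $k$ closed dots. It
vanishes for even $k$, and it vanishes for all $k$ if one open dot is added. A
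\emph{normally ordered diagram} consists of an oriented matching, at most one
open dot and any number of closed dots at prescribed ends of each strand, and a
monomial in $\Delta_1,\Delta_3,\dots$ at the right edge. Bubbles do not count as
strands. From now on ``diagram'' means an equivalence class of normally ordered
diagrams.

\begin{theorem}[\cite{BCK}]\label{T:BCK}
The diagrams of type $\ob a\to\ob b$ and degree at most $d$ form a basis for the
morphisms $\ob a\to\ob b$ of degree at most $d$.
\end{theorem}

Thus $\Gamma:=\End(\unit)=\k[\Delta_1,\Delta_3,\dots]$, and
$\End(\up^r)=H_r\otimes\Gamma$, where $H_r$ is the degenerate affine Sergeev
superalgebra. We number strands from right to left, write $s_i,c_i,x_i$ for the
generators of $H_r$, and embed $\End(\up^r)$ in $\End(\up^{r+1})$ by
$h\mapsto1_\up\otimes h$. The Sergeev superalgebra $\Ser_r=\End_{\OBC}(\up^r)$
has a basis of \emph{monomials} $c_1^{\epsilon_1}\cdots c_r^{\epsilon_r}w$, with
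$\epsilon_i\in\{0,1\}$ and $w\in S_r$. Put
\[
\omega_{ij}=(1-c_ic_j)(i\,j),\qquad L_j=\sum_{i<j}\omega_{ji},\qquad
y_j=(1\,j)\,x_1\,(1\,j).
\]
The defining relations give $x_j=y_j+L_j$ and $wy_jw^{-1}=y_{w(j)}$. They also
show that $x_jx_{j+1}$ commutes with $s_j$.

\begin{definition}
A diagram is \emph{reduced} if it contains no bubble $\Delta_k$ with $p\mid k$.
It is \emph{restricted} if, in addition, each $\Delta_k$ occurs fewer than $p$
times. A diagram of degree less than $p$ is always restricted.
\end{definition}

\subsection{Tensor ideals and partial traces}

A \emph{left tensor ideal} is an ideal stable under $1_{\ob a}\otimes-$ for all
$\ob a$. It is a \emph{tensor ideal} if it is also stable under
$-\otimes1_{\ob a}$. We write $\cI(\up^r)$ for the part of an ideal $\cI$ lying
in $\End(\up^r)$. If there are diagrams of type $\ob a\to\ob b$, and they have
$r$ strands, then bending strands around the left side and composing with
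crossings gives isomorphisms
\begin{equation}\label{E:bend}
\Hom(\ob a,\ob b)\cong\Hom(\unit,\ob a^*\ob b)\cong\Hom(\unit,\down^r\up^r)
\cong\End(\up^r).
\end{equation}
These respect degree, left tensor ideals, and tensoring on the right with
$\Gamma$. So it will be enough to work in $\End(\up^r)$.

Let $E:\End(\up^{m+1})\to\End(\up^m)$ be the partial trace which closes the
leftmost strand to the left. It is a homomorphism of $\End(\up^m)$-bimodules
with $E(1)=E(c_{m+1})=0$ and $E(s_m)=1$. If $g$ lies in the copy of $\Ser_d$ on
the leftmost $d$ strands, then sliding $g$ around the loops gives
\begin{equation}\label{E:cyclic}
E^d(gh)=(-1)^{|g||h|}E^d(hg).
\end{equation}

The group $W_d=\{\pm1\}\wr S_d$, of order $2^dd!$, acts on $\Ser_{r+d}$.
Permutations of $\{1,\dots,d\}$ act by conjugation, and the $j$th sign change
acts by $a\mapsto(-1)^{|a|}c_jac_j$. This action permutes the monomials up to
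sign. Its fixed space is the supercentralizer $Z_{r,d}$ of $\Ser_d$ in
$\Ser_{r+d}$. Put $\Nm(a)=\sum_{g\in W_d}g\cdot a$.

Let $\tau\in S_{r+d}$ send $i$ to $r+i$ for $i\le d$, and $d+i$ to $i$ for
$i\le r$. Define
\[
\pi_d:\Ser_{r+d}\to\End(\up^r),\qquad
\pi_d(a)=E^d\bigl(x_{r+1}\cdots x_{r+d}\,\tau a\tau^{-1}\bigr).
\]
In words, we move the first $d$ strands of $a$ to the left, put a closed dot on
each, and close them up. If $a$ lies in a tensor ideal, so does $\pi_d(a)$.

\begin{lemma}\label{L:pi}
The map $\pi_d$ is $W_d$-invariant. Each diagram $D:\up^r\to\up^r$ of degree $d$
equals $\pm\pi_d(a_D)$ modulo lower degree, for a monomial $a_D$. The bubbles
$\Delta_k$ of $D$ correspond to the $k$-cycles of the permutation underlying
$a_D$ which are contained in $\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
The product $X=x_{r+1}\cdots x_{r+d}$ commutes with permutations of the closed
strands, so \eqref{E:cyclic} gives invariance under $S_d$. For $j>r$ it
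anticommutes with $c_j$, so
$E^d(Xc_jbc_j)=-E^d(c_jXbc_j)=(-1)^{|b|}E^d(Xb)$. This gives invariance under
sign changes.

Now work in $\gr\AOBC$. There $\Delta_k=\pi_k(w)$ for a $k$-cycle $w$. A closed
dot on strand $j$ can be pulled out onto a new loop, because
$x_jh=E(x_{m+1}\,(j\;\,m{+}1)\,h)$ for $h\in\gr\End(\up^m)$. This inserts a new
point into the cycle through $j$. Pulling out all the closed dots gives $a_D$.
\end{proof}

\subsection{Tableaux}\label{SS:tableaux}

The following facts can be found in \cite{Naz1}, \cite[Chapters 14, 15]{Kle} and
\cite{WW}. Symmetric polynomials in $x_1^2,\dots,x_m^2$ are central in $H_m$. The
intertwiners
\[
\varphi_j=s_j(x_j^2-x_{j+1}^2)+(x_j+x_{j+1})+c_jc_{j+1}(x_j-x_{j+1})
\]
satisfy
\begin{equation}\label{E:intertwiner}
\varphi_jx_i=x_{s_j(i)}\varphi_j,\qquad
\varphi_j^2=2x_j^2+2x_{j+1}^2-(x_j^2-x_{j+1}^2)^2.
\end{equation}
There is a homomorphism $H_m\to\Ser_m$ which is the identity on $\Ser_m$ and
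sends $x_j$ to $L_j$. Write $\bar\varphi_j$ for the image of $\varphi_j$.

For the rest of this subsection assume $p=\infty$. Then
$\Ser_m=\bigoplus_\lambda B_\lambda$ is a sum of central simple superalgebras
indexed by the strict partitions of $m$. Let $e_\lambda$ be the identity of
$B_\lambda$. If $|\mu|=m-1$, then $e_\lambda e_\mu\ne0$ exactly when the shifted
diagram of $\lambda$ is obtained from that of $\mu$ by adding a box. In that case
\begin{equation}\label{E:JM}
L_m^2e_\lambda e_\mu=\kappa(\kappa+1)e_\lambda e_\mu,
\end{equation}
where $\kappa\ge0$ is the content (column minus row) of the box. Finally, Schur's
identity says that $\sum_{|\lambda|=m}2^{m-\ell(\lambda)}g_\lambda^2=m!$, where
$g_\lambda=g_{\lambda/\varnothing}$.

Suppose $|\mu|=d$ and $|\lambda|=d+r$. A standard tableau $T$ of shape
$\lambda/\mu$ is a chain $\mu=\nu_0\subset\dots\subset\nu_r=\lambda$ of strict
partitions which adds one box at a time. We write $d+i$ in the $i$th box. Put
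$e_T=e_{\nu_0}\cdots e_{\nu_r}$, a nonzero idempotent. Consider the elements
\begin{equation}\label{E:Clifford}
c_j\quad(d<j\le d+r),\qquad
c_jL_j\quad(\text{$j$ an entry of $T$ off the main diagonal}).
\end{equation}
Let $U_T$ be the set of products of subsets of these elements, each taken in a
fixed order. It has $2^{2r-\ell(\lambda)+\ell(\mu)}$ members.

For two tableaux $S,T$ of the same shape, fix a sequence of swaps of consecutive
entries leading from $T$ to $S$ through standard tableaux. Let $\varphi_{ST}$ be
the corresponding product of the $\bar\varphi_j$. Define
\begin{equation}\label{E:basis}
b^u_{ST}=\pi_d(\varphi_{ST}\,u\,e_T)\in\End(\up^r)\qquad(u\in U_T).
\end{equation}

\section{Connection to representations of Lie superalgebras of type Q}

\subsection{The superfunctors}

Let $V=\k^{n|n}$, with $n\ge0$, and let $c$ be an odd involution of $V$. Then
$\fq=\fq(n)$ is the supercentralizer of $c$ in $\End(V)$. By \cite[\S4]{BCK}
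there is a monoidal superfunctor $\Phi_n$ on $\OBC$ with $\up\mapsto V$ and
$\down\mapsto V^*$; write $V^{\ob a}=\Phi_n(\ob a)$. There is also a monoidal
superfunctor $\Psi_n$ from $\AOBC$ to endosuperfunctors of $U(\fq)$-supermodules.
It sends $\ob a$ to $V^{\ob a}\otimes-$, sends a morphism $h$ of $\OBC$ to
$\Phi_n(h)\otimes1$, and sends $x$ to a Casimir element
$\Omega\in\End(V)\otimes\fq$.

Evaluation on the regular supermodule identifies the supernatural endomorphisms
of $V^{\otimes r}\otimes-$ with the $\fq$-invariants in
$\End(V^{\otimes r})\otimes U(\fq)$. The PBW filtration makes $\Psi_n$ a filtered
map, and $E$ corresponds to a partial supertrace.

Let $\gr U(\fq)\to\k[h_1,\dots,h_n]$ be the homomorphism which keeps the even
diagonal basis vectors $h_i$ of $\fq$ and kills the other standard basis
vectors. It sends $\Omega$ to the diagonal matrix with entries $h_i$ on the even
part of $V$ and $-h_i$ on the odd part. So for odd $k$ it sends the leading term
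of $\Psi_n(\Delta_k)$ to
\begin{equation}\label{E:powersum}
2(h_1^k+\dots+h_n^k),
\end{equation}
as in \cite[\S5.3]{BCK}.

Let $\cI_n$ be the kernel of $\Psi_n$. Let $\cK_n$ consist of the morphisms whose
image under $\Psi_n$ vanishes on every $V^{\ob a}$, or equivalently on every
rational $Q(n)$-supermodule. Both are tensor ideals, and both meet $\OBC$ in
$\ker\Phi_n$.

When $p=\infty$, Sergeev duality \cite{Ser}, \cite[\S4]{WW} says that
$\Phi_n:\Ser_m\to\End_{\fq}(V^{\otimes m})$ is surjective with kernel
$\bigoplus_{\ell(\lambda)>n}B_\lambda$. In general we need only the following.

\begin{lemma}\label{L:Sergeev}
The map $\Phi_n$ is injective on $\Ser_m$ if and only if $m<N(n)$.
\end{lemma}

\begin{proof}
For $p=\infty$ this follows from the description of the kernel. Let $p<\infty$.
A partition is \emph{$p$-strict} if its repeated parts are divisible by $p$. It
is then \emph{restricted} if each part satisfies
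$\lambda_i-\lambda_{i+1}\le p$, with strict inequality when $p\mid\lambda_i$.

Take $n'\ge\max(m,n)$. Let $M$ be the $m$th tensor power of the natural
$Q(n')$-supermodule, and let $\mathcal S$ be the Schur superalgebra acting on it.
We use these results of \cite{BK}. The irreducible $\mathcal S$-supermodules
$L(\lambda)$ are labelled by their highest weights, the $p$-strict partitions of
$m$. They and $M$ are self-dual under contravariant duality. If $\xi$ is the
idempotent of weight $(1^m)$, then $M\cong\mathcal S\xi$ and
$\End_{\mathcal S}(M)=\Ser_m$. Lastly, $\xi L(\lambda)\ne0$ exactly when
$\lambda$ is restricted. So the irreducible quotients of $M$, and also its
irreducible submodules, are the $L(\lambda)$ with $\lambda$ restricted.

We have $V^{\otimes m}=\iota M$, where $\iota\in\mathcal S$ projects onto the
weights supported on the first $n$ coordinates. Also $\iota L(\lambda)\ne0$
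exactly when $\ell(\lambda)\le n$, since all weights of $L(\lambda)$ are
dominated by $\lambda$. A $p$-strict partition with more than $n$ parts has size
at least $N(n)$, since its $i$th smallest part is at least $\min(i,p)$.

If $m<N(n)$ and $z\in\Ser_m$ is nonzero and homogeneous, then $zM$ contains an
irreducible submodule not killed by $\iota$. Hence $z\iota M\ne0$. If $m=N(n)$,
the partition $\lambda$ with parts $\min(i,p)$, $1\le i\le n+1$, is restricted.
A composite $M\twoheadrightarrow L(\lambda)\hookrightarrow M$ is then a nonzero
element of $\Ser_m$ which kills $\iota M$. It stays in the kernel for all larger
$m$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{T:range}
Suppose the diagrams of type $\ob a\to\ob b$ exist and have $r$ strands. Those
of degree at most $d$ have linearly independent images under $\Psi_n$ if and only
if $d<p$ and $r+d<N(n)$.
\end{theorem}

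\begin{theorem}\label{T:zero}
Assume $\k$ has characteristic zero.
\begin{enumerate}
\item The elements $b^u_{ST}$ of \eqref{E:basis}, for all skew shifted shapes
$\lambda/\mu$ with $r$ boxes, form a basis of $\End(\up^r)$. Those with
$\ell(\lambda)>n$ form a basis of $\cI_n(\up^r)$.
\item The nonzero proper tensor ideals of $\AOBC$ are exactly
$\cI_0\supsetneq\cI_1\supsetneq\cdots$. The tensor ideal $\cI_n$ is generated by
$e_{(n+1,n,\dots,1)}$.
\item Every $\Psi_n$ is full. Hence the $\Psi_n(b^u_{ST})$ with
$\ell(\lambda)\le n$ form a basis for the supernatural endomorphisms of
$V^{\otimes r}\otimes-$.
\end{enumerate}
Bases for all other morphism spaces are obtained by \eqref{E:bend}.
\end{theorem}

\begin{theorem}\label{T:modular}
Assume $p<\infty$. The elements $Y_1,Y_3,Y_5,\ldots\in\Gamma$ defined in
\eqref{E:Y} are algebraically independent and satisfy
$Y_k\otimes1_{\ob a}=1_{\ob a}\otimes Y_k$ for all $\ob a$. Moreover:
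\begin{enumerate}
\item Each morphism space of $\AOBC$ is a free $\k[Y_1,Y_3,\dots]$-module with
basis the restricted diagrams.
\item The tensor ideal generated by the $Y_k$ with $p\mid k$ is
$\bigcap_n\cI_n$, and the reduced diagrams form a basis of the quotient. Those
with $r$ strands and degree at most $d$ are independent modulo $\cI_n$ if
$r+d<N(n)$.
\item The tensor ideal generated by all the $Y_k$ is $\bigcap_n\cK_n$, and the
restricted diagrams form a basis of the quotient. Those with $r$ strands and
degree at most $d$ are independent modulo $\cK_n$ if $r+d<N(n)$.
\end{enumerate}
\end{theorem}

\section{Differentiating diagrams}\label{S:derivative}

Let $\sigma_{\ob a}:\up\ob a\to\ob a\up$ be the braiding of $\OBC$. For a
morphism $h:\ob a\to\ob b$ in $\AOBC$, put
\[
h'=\sigma_{\ob b}(1_\up\otimes h)\sigma_{\ob a}^{-1},\qquad
\partial h=h\otimes1_\up-h'.
\]
The operator $\partial$ preserves every tensor ideal and vanishes on $\OBC$.
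Directly from the definition,
\begin{equation}\label{E:Leibniz}
\partial(gh)=(\partial g)(h\otimes1_\up)+g'\,\partial h,\qquad
\partial(1_{\ob a}\otimes h)=1_{\ob a}\otimes\partial h.
\end{equation}
In particular, $\partial$ commutes with $E$. Give the new strand the label $0$
and keep the labels of the old ones. The last defining relation of $\AOBC$ then
says that
\[
\partial x_j=\partial y_j=\omega_{j0}.
\]
A morphism of degree at most $d$ is a linear combination of composites of
morphisms of $\OBC$ with at most $d$ morphisms of the form $1_{\ob a}\otimes x$.
So $\partial$ lowers degree by at least one, and it induces a derivation on
$\gr\AOBC$. If $h\in\End(\up^r)$ has degree at most $d$, then
$\partial^dh\in\Ser_{r+d}$, with the new strands renumbered $1,\dots,d$.

\begin{lemma}\label{L:norm}
For $a\in\Ser_{r+d}$ we have $\partial^d\pi_d(a)=\Nm(a)$.
\end{lemma}

\begin{proof}
As $\partial^d$ kills terms of lower degree, we may replace each $x_j$ in
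$\pi_d(a)$ by $y_j$. By \eqref{E:Leibniz}, the result is a sum over the $d!$
bijections from the closed strands to the new strands. In each term, $y_j$ is
replaced by $\omega_{ji}$, where $i$ is the new strand matched with $j$. These
factors commute with one another.

We close one strand at a time. Let $j$ be the leftmost strand, let $b$ be a
homogeneous element not involving strand $i$, and put
$\tilde b=(i\,j)b(i\,j)$. Then
\[
\omega_{ji}b=(i\,j)b+c_i(i\,j)c_ib
=\tilde b\,(i\,j)+(-1)^{|b|}c_i\tilde b\,(i\,j)\,c_i .
\]
Since $\tilde b$ and $c_i$ do not involve strand $j$, and $E((i\,j))=1$, we get
\[
E(\omega_{ji}b)=\tilde b+(-1)^{|b|}c_i\tilde bc_i.
\]
So closing strand $j$ relabels it as $i$ and sums over the sign change at $i$.
Doing this for all closed strands and all bijections gives the sum over $W_d$.
\end{proof}

\begin{lemma}\label{L:restricted}
As $D$ runs over the restricted diagrams $\up^r\to\up^r$ of degree $d$, the
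elements $\partial^dD\in\Ser_{r+d}$ are linearly independent.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:pi} and~\ref{L:norm}, $\partial^dD=\pm\Nm(a_D)$. Suppose that
$g\cdot a_D=\pm a_{D'}$ for some $g\in W_d$. Applying $\pi_d$ and
Theorem~\ref{T:BCK} shows that $D=D'$ and that the sign is $+$. So the elements
$\Nm(a_D)$ have disjoint supports, and the coefficient of $a_D$ in $\Nm(a_D)$ is
the order of its stabilizer.

The image of this stabilizer in $S_d$ commutes with the permutation underlying
$a_D$. It therefore fixes pointwise every cycle which meets
$\{d+1,\dots,d+r\}$. So it lies in $\prod_k(\Z/k)\wr S_{m_k}$, where $m_k$ is the
number of bubbles $\Delta_k$ in $D$. The kernel of the map to $S_d$ is a
$2$-group. As $D$ is restricted, the order of the stabilizer is nonzero in $\k$.
\end{proof}

\section{Proof of the main result in characteristic zero}

Throughout this section $p=\infty$.

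\begin{lemma}\label{L:ideal}
For every tensor ideal $\cI$, including $\AOBC$ itself,
\[
\cI(\up^r)=\bigoplus_{d\ge0}\pi_d\bigl(Z_{r,d}\cap\cI\bigr),
\]
and $\pi_d$ is injective on $Z_{r,d}$.
\end{lemma}

\begin{proof}
On $Z_{r,d}$ we have $\partial^d\pi_d=2^dd!$ by Lemma~\ref{L:norm}. So $\pi_d$ is
injective there, even modulo lower degree, and the sum is direct. It is contained
in $\cI$.

Let $h\in\cI(\up^r)$ have degree at most $d$. By Lemma~\ref{L:pi},
$h\equiv\pi_d(a)$ modulo lower degree for some $a$. Then
$\Nm(a)=\partial^dh$ lies in $Z_{r,d}\cap\cI$. Since
$\pi_d(\Nm a)=2^dd!\,\pi_d(a)$, the element $h-\pi_d(\Nm a)/(2^dd!)$ of $\cI$ has
smaller degree. Now use induction on $d$.
\end{proof}

\begin{lemma}\label{L:centralizer}
Fix $\lambda/\mu$ with $|\mu|=d$ and $|\lambda|=d+r$. The elements
$\varphi_{ST}ue_T$, with $S,T$ of shape $\lambda/\mu$ and $u\in U_T$, form a
basis of $e_\lambda e_\mu Z_{r,d}$.
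\end{lemma}

\begin{proof}
All their factors supercommute with $\Ser_d$. The boxes which can be added to a
strict partition have distinct contents. So by \eqref{E:JM}, $e_T$ is $e_\mu$
times the projection onto a joint eigenspace of $L_{d+1}^2,\dots,L_{d+r}^2$.

The elements \eqref{E:Clifford} commute with $e_T$. They are odd and pairwise
anticommuting, and their squares act on $e_T$ by the nonzero scalars $1$ and
$-\kappa(\kappa+1)$. A nondegenerate Clifford superalgebra is simple, so the
elements $ue_T$ with $u\in U_T$ are independent.

Suppose swapping $j$ and $j+1$ in $T$ gives a standard tableau $T'$. The two
boxes can then be added to the same strict partition, so their contents satisfy
$|\kappa-\kappa'|\ge2$. By \eqref{E:intertwiner},
$\bar\varphi_je_T=e_{T'}\bar\varphi_j$ and
\[
\bar\varphi_j^{\,2}e_T=
-\bigl((\kappa-\kappa')^2-1\bigr)\bigl((\kappa+\kappa'+1)^2-1\bigr)e_T\ne0.
\]
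So left multiplication by $\varphi_{ST}$ embeds $e_TZ_{r,d}e_T$ in
$e_SZ_{r,d}e_T$. The $e_T$ are orthogonal, so all the listed elements are
independent. There are $2^{2r-\ell(\lambda)+\ell(\mu)}g_{\lambda/\mu}^2$ of them.

For $d=0$, Schur's identity shows that these elements, taken over all $\lambda$,
form a basis of the Sergeev superalgebra. It follows that
\[
\dim B_\mu=2^{2d-\ell(\mu)}g_\mu^2,\qquad
\dim e_\mu B_\lambda e_\mu=2^{2(d+r)-\ell(\lambda)}g_\mu^2\,g_{\lambda/\mu}^2 .
\]
Since $B_\mu$ is central simple, $e_\mu B_\lambda e_\mu$ is the tensor product of
$B_\mu$ and its supercentralizer $e_\lambda e_\mu Z_{r,d}$ \cite{Wall}. Dividing
the two dimensions gives the number above.
\end{proof}

\begin{lemma}\label{L:shapes}
If a tensor ideal $\cI$ contains $e_\lambda$, then it contains $e_\nu$ for every
strict partition $\nu$ with $\ell(\nu)\ge\ell(\lambda)$.
\end{lemma}

\begin{proof}
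Suppose $\nu$ is $\lambda$ with a box added. Then $e_\nu e_\lambda$ is a nonzero
element of $\cI\cap B_\nu$, so $e_\nu\in\cI$.

Next suppose $|\lambda|=m$, and $\nu$ is $\lambda$ with a box of content
$\kappa>0$ removed. Let $\theta:\Ser_m\to\Ser_{m-1}$ be the projection which
kills the monomials outside $\Ser_{m-1}$. Then $E(b)=\theta(bL_m)$ for
$b\in\Ser_m$. Indeed, both sides are $\Ser_{m-1}$-bimodule maps, and they take
the values $0,0,1$ on the generators $1,c_m,s_{m-1}$. With $e=e_\lambda e_\nu$ we
obtain
\[
\kappa(\kappa+1)\,\theta(e)=E(eL_m)\in\cI\cap B_\nu .
\]
This is nonzero, because the coefficient of $1$ in the idempotent $e$ is
$\dim(e\Ser_m)/\dim\Ser_m$. Hence $e_\nu\in\cI$.

Removing such boxes takes $\lambda$ to the staircase with $\ell(\lambda)$ rows.
Adding boxes then reaches every strict partition with at least that many rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
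Sergeev duality shows that $Z_{r,d}\cap\cI_n$ is the sum of the
$e_\lambda e_\mu Z_{r,d}$ with $\ell(\lambda)>n$. So (1) follows from
Lemmas~\ref{L:ideal} and~\ref{L:centralizer}.

By Lemma~\ref{L:ideal} and \eqref{E:bend}, a tensor ideal is determined by its
intersections with the $\Ser_m$, and so by the set of $e_\lambda$ which it
contains. For a nonzero proper ideal, Lemma~\ref{L:shapes} says that this set is
$\{e_\lambda:\ell(\lambda)>n\}$ for some $n\ge0$. This proves (2).

For (3), the action of the identity matrix of $\fq$ shows that there are no
nonzero supernatural transformations $V^{\ob a}\otimes-\to V^{\ob b}\otimes-$
unless there are diagrams $\ob a\to\ob b$. So by \eqref{E:bend} it is enough to
treat an invariant $\eta\in\End(V^{\otimes r})\otimes U(\fq)$. We use induction
on its PBW degree $d$.

The formula defining $\partial$ makes sense for supernatural transformations,
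and $\Psi_n$ commutes with $\partial$. On $t\otimes u$, the operator $\partial$
applies the coproduct to $u$, subtracts $1\otimes u$, and lets the first factor
act on the new copy of $V$. So $\partial^d$ kills terms of degree less than $d$.
For $u_1,\dots,u_d\in\fq$, it sends $t\otimes u_1\cdots u_d$ to
\[
t\otimes\sum_{w\in S_d}w(u_1\otimes\dots\otimes u_d)
\in\End(V^{\otimes r})\otimes\fq^{\otimes d},
\]
where $S_d$ acts with the usual signs. In characteristic zero this map is
injective on $\End(V^{\otimes r})\otimes S^d(\fq)$. Its image supercommutes with
$\Ser_d$.

Now $\partial^d\eta\in\End_{\fq}(V^{\otimes(r+d)})$, so
$\partial^d\eta=\Phi_n(a)$ for some $a\in\Ser_{r+d}$. By the last remark,
$\Phi_n(\Nm a)=2^dd!\,\partial^d\eta$. Lemma~\ref{L:norm} shows that
$\eta-\Psi_n(\pi_d(a))/(2^dd!)$ is killed by $\partial^d$. It therefore has
degree less than $d$, and the induction applies.
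\end{proof}

\section{The positive characteristic case}

Assume $p<\infty$ until \S\ref{SS:range}.

\subsection{Central bubbles}

For $w\in S_k$ put $C(w)=E^k(x_1\cdots x_kw)\in\Gamma$. Its leading term is the
product of the $\Delta_l$ over the cycle lengths $l$ of $w$.

\begin{lemma}\label{L:central}
Suppose $p\mid k$ and all cycles of $w\in S_k$ have the same length. Then
$C(w)\otimes1_{\ob a}=1_{\ob a}\otimes C(w)$ for all $\ob a$.
\end{lemma}

\begin{proof}
We compute $\partial(x_1\cdots x_k)$ exactly, on strands labelled $0,1,\dots,k$.
For $A\subseteq[k]=\{1,\dots,k\}$ put
\[
P_A=\prod_{i\in A}\Bigl(y_i+\omega_{i0}+\sum_{l\in A,\ l<i}\omega_{il}\Bigr).
\]
This is a conjugate of $x_1\cdots x_{|A|}$ under $S_k$, so its factors commute.
Since $x_1\cdots x_{|A|}$ commutes with $S_{|A|}\times S_{k-|A|}$, we have
$gP_Ag^{-1}=P_{g(A)}$ for $g\in S_k$. We claim that
\begin{equation}\label{E:transfer}
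\partial(x_1\cdots x_k)=\sum_{j=1}^k\omega_{j0}P_{[k]\setminus j}.
\end{equation}
By \eqref{E:Leibniz} and induction on $k$, the left side is
\[
\omega_{k0}P_{[k-1]}+
\sum_{j<k}(x_k-\omega_{k0})\,\omega_{j0}P_{[k-1]\setminus j}.
\]
Here $x_k$ commutes with $\omega_{j0}$. Also
$\omega_{k0}\omega_{j0}=\omega_{j0}\omega_{kj}$, since both equal
$(1+c_0c_j+c_0c_k+c_kc_j)(k\,0)(j\,0)$. So the $j$th summand is
\[
\omega_{j0}(x_k-\omega_{kj})P_{[k-1]\setminus j}=\omega_{j0}P_{[k]\setminus j},
\]
which proves \eqref{E:transfer}.

It follows that $\partial C(w)=\sum_jE^k(\omega_{j0}P_{[k]\setminus j}\,w)$. The
centralizer of $w$ is transitive on $[k]$, so by \eqref{E:cyclic} the $k$
summands are equal. Hence $\partial C(w)=0$, which is the assertion for
$\ob a=\up$. Rotating gives it for $\down$, and the general case follows.
\end{proof}

For odd $k$, define
\begin{equation}\label{E:Y}
Y_k=\begin{cases}
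C(w),&p\nmid k,\quad\text{$w\in S_{pk}$ a product of $p$ disjoint $k$-cycles},\\
C(w)-C(w'),&p\mid k,\quad\text{$w\in S_k$ a $k$-cycle, $w'$ its $p'$-part}.
\end{cases}
\end{equation}
In the first case the leading term of $Y_k$ is $\Delta_k^p$. In the second case
write $k=p^jl$ with $p\nmid l$. Then $w'$ is a product of $p^j$ disjoint
$l$-cycles, and the leading term is $\Delta_k-\Delta_l^{p^j}$.
Lemma~\ref{L:central} applies to all the permutations in \eqref{E:Y}.

\begin{lemma}\label{L:killed}
For every $n$, all the $Y_k$ lie in $\cK_n$, and those with $p\mid k$ lie in
$\cI_n$.
\end{lemma}

\begin{proof}
Each term of $Y_k$ contains the factor $x_1$, so $Y_k$ acts as zero on the
trivial supermodule. By Lemma~\ref{L:central} it acts as zero on every
$V^{\ob a}$.

Now let $p\mid k$. Write $\Psi_n(x_1\cdots x_k)=\sum_iX_i\otimes u_i$, where the
$u_i$ form a homogeneous basis of $U(\fq)$. Every $X_i\in\End(V^{\otimes k})$
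commutes with $S_k$, because $x_1\cdots x_k$ does. The element $w-w'$ of
$\k S_k$ is nilpotent. So $X_i\Phi_n(w-w')$ is homogeneous and nilpotent, and its
supertrace is zero. These supertraces are the coefficients of $\Psi_n(Y_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:modular}}

The leading terms of the $Y_k$ freely generate the subring of $\gr\Gamma$
generated by the $\Delta_k^p$ with $p\nmid k$ and the $\Delta_k$ with $p\mid k$.
So by Theorem~\ref{T:BCK}, the products of a restricted diagram with a monomial
in the $Y_k$ have leading terms which form a basis of $\gr\Hom(\ob a,\ob b)$. The
same holds for the products of a reduced diagram with a monomial in the $Y_k$,
$p\mid k$.

This proves (1). By Lemma~\ref{L:central}, the tensor ideal generated by a set of
$Y_k$ is spanned by their multiples. So we also obtain the stated bases for the
quotients by the tensor ideals $\cI_\infty$ and $\cK_\infty$ generated in (2) and
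(3). By Lemma~\ref{L:killed}, $\cI_\infty\subseteq\cI_n$ and
$\cK_\infty\subseteq\cK_n$. It remains to show that these inclusions are
equalities on morphisms of degree at most $d$ when $r+d<N(n)$. By \eqref{E:bend}
we may work in $\End(\up^r)$.

Let $h\in\cI_n(\up^r)$ have degree at most $d$. After subtracting an element of
$\cI_\infty$, we can write $h=\sum_DD\otimes z_D$. Here $D$ is restricted, $z_D$
is a polynomial in the $Y_k$ with $p\nmid k$, and $\deg D+\deg z_D\le d$. Suppose
$h\ne0$, and let $e$ be the largest degree of a $D$ with $z_D\ne0$. By
Lemma~\ref{L:central},
\[
\partial^eh=\sum_{\deg D=e}\partial^eD\otimes z_D,
\]
and this lies in $\cI_n$. The elements $\Phi_n(\partial^eD)$ are independent by
Lemmas~\ref{L:restricted} and~\ref{L:Sergeev}. Hence $\Psi_n(z_D)=0$ whenever
$\deg D=e$.

Any $Y_k$ occurring in $z_D$ satisfies $pk\le d<N(n)\le p(n+1)$, so $k\le n$. By
Newton's identities, the $k$th power sum is $\pm k$ times the $k$th elementary
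symmetric polynomial plus a polynomial in the earlier ones. So the power sums in
$n$ variables with $k\le n$ and $p\nmid k$ are algebraically independent, and so
are their $p$th powers. By \eqref{E:powersum}, $\Psi_n(z_D)\ne0$ whenever
$z_D\ne0$. This contradiction proves (2).

For (3), let $h\in\cK_n(\up^r)$ have degree at most $d$. After subtracting an
element of $\cK_\infty$, it is a linear combination of restricted diagrams. If it
is nonzero and has degree $e$, then Lemma~\ref{L:restricted} shows that
$\partial^eh$ is a nonzero element of $\cK_n\cap\Ser_{r+e}$. This contradicts
Lemma~\ref{L:Sergeev}. \qed

\subsection{Proof of Theorem~\ref{T:range}}\label{SS:range}

Now $p$ may be finite or infinite. By \eqref{E:bend}, we must decide when
$\cI_n(\up^r)$ has a nonzero element of degree at most $d$. If $d\ge p$, then
$1_{\up^r}\otimes Y_p$ is such an element, by Lemma~\ref{L:killed}. So assume
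$d<p$. All diagrams of degree at most $d$ are then restricted.

Suppose $h\in\cI_n(\up^r)$ is nonzero of degree $e\le d$. By
Lemma~\ref{L:restricted}, $\partial^eh$ is a nonzero element of
$\Ser_{r+e}\cap\ker\Phi_n$. So $r+d\ge N(n)$ by Lemma~\ref{L:Sergeev}.

Conversely, suppose $r+d\ge N(n)$. The ideal $\Ser_{r+d}\cap\ker\Phi_n$ is
nonzero and monomials are invertible, so the ideal contains an element $a$ in
which $1$ has coefficient $1$. Then $\pi_d(a)\in\cI_n$. The coefficient of $1$ in
$\partial^d\pi_d(a)=\Nm(a)$ is $2^dd!\ne0$, so $\pi_d(a)\ne0$. \qed

\section{One-sided quotients}

Let $\delta:\Gamma\to\K$ be a $\k$-algebra homomorphism to a field. Put
\[
\delta(u)=1+\sum_{k\text{ odd}}\delta(\Delta_k)\,u^{-k-1},\qquad
\AOBC(\delta)=\AOBC\otimes_\Gamma\K,
\]
where $\Gamma$ acts by tensoring on the right. By Theorem~\ref{T:BCK}, the
diagrams without bubbles form a basis of $\AOBC(\delta)$, and the endomorphism
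superalgebra of $\up^r$ is $H_r$ with scalars extended to $\K$.

\begin{theorem}\label{T:simple}
The $\K$-linear supercategory $\AOBC(\delta)$ has no nonzero proper left tensor
ideal if and only if $\delta(u)$ is not a rational function of $u$.
\end{theorem}

We need two lemmas, which are of a standard kind. For bubble slides see
\cite{BS}.

\begin{lemma}\label{L:slide}
Put $\psi(u,x)=1-(u-x)^{-2}-(u+x)^{-2}$. In $\AOBC(\delta)$,
\[
1+E\bigl((u-x_r)^{-1}\bigr)=\delta(u)\prod_{j<r}\psi(u,x_j)^{-1}.
\]
\end{lemma}

\begin{proof}
It is enough to move the bubble past one strand, so we work in $\End(\up^2)$ in
$\AOBC$. Put $R_i=(u-x_i)^{-1}$ and $\bar R_1=(u+x_1)^{-1}$. The series
$\beta=1+E(R_2)$ has its bubbles to the left of the remaining strand, and
$\beta_0=1+E(sR_1s)$ has them to the right. The defining relations give
\[
R_2s=sR_1+R_2(1-c_2c_1)R_1 .
\]
Since $E(R_2c_2)=0$, applying $E$ gives $E(R_2s)=\beta R_1$. Next multiply the
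displayed identity on the right by $s$. Using $c_2c_1s=-c_1sc_1$, we get
\[
R_2=sR_1s+R_1R_2s+\bar R_1c_1R_2sc_1 .
\]
Applying $E$ gives $\beta=\beta_0+\beta R_1^2+\beta\bar R_1^2$. That is,
$\beta\,\psi(u,x_1)=\beta_0$.
\end{proof}

\begin{lemma}\label{L:center}
Every nonzero ideal of $H_r$, over $\K$, contains a nonzero polynomial in
$x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
Invert the nonzero symmetric polynomials in $x_1^2,\dots,x_r^2$, which are
central and are not zero divisors. It suffices to show that the resulting
superalgebra $H'$ is simple.

It contains the field $F=\K(x_1^2,\dots,x_r^2)$. The elements $c_j$ and $c_jx_j$
generate a nondegenerate Clifford superalgebra $A$ over $F$, which is simple. For
$w\in S_r$, let $\varphi_w$ be a product of intertwiners along a reduced word.
Comparing leading terms in $w$ gives $H'=\bigoplus_wA\varphi_w$. By
\eqref{E:intertwiner}, $\varphi_w$ is invertible and acts on $F$ by conjugation
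as $w$ does. These automorphisms of $F$ are distinct. So every $F$-subbimodule of
$H'$ is the sum of its intersections with the $A\varphi_w$. A nonzero ideal
therefore meets $A$, and hence contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:simple}]
Suppose $\delta(u)$ is rational. It is then a quotient $\tilde f(u)/f(u)$ of
monic even polynomials of the same degree. By \cite[\S8]{BCK}, the associated
cyclotomic quotient of $\AOBC(\delta)$ is nonzero and has finite-dimensional
morphism spaces. Its defining ideal is thus nonzero and proper.

Conversely, let $\cI$ be a nonzero proper left tensor ideal. By \eqref{E:bend}
there is a least $r$ with $\cI(\up^r)\ne0$. We have $r\ge1$, since $\cI$ is
proper. By Lemma~\ref{L:center}, $\cI(\up^r)$ contains a nonzero polynomial
$g(x_1,\dots,x_r)$. For all $k\ge0$, the element $E(gx_r^k)$ lies in
$\cI(\up^{r-1})=0$. By Lemma~\ref{L:slide}, this element is the coefficient of
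$u^{-k-1}$ in
\[
g(x_1,\dots,x_{r-1},u)\,\delta(u)\prod_{j<r}\psi(u,x_j)^{-1}.
\]
So this series is a polynomial in $u$, and $\delta(u)$ is rational over
$\K(x_1,\dots,x_{r-1})$. Rationality of a series with coefficients in $\K$ is the
solvability of a system of linear equations over $\K$. Hence $\delta(u)$ is
rational over $\K$.
\end{proof}

\begin{corollary}
Let $M$ be an object of a left module supercategory over $\AOBC$. Suppose the
image $R$ of $\Gamma$ in $\End(M)$ is an integral domain, and that $\delta(u)$ is
irrational for the map $\delta$ from $\Gamma$ to the fraction field of $R$. Then
the diagrams of type $\ob a\to\ob b$ without bubbles act as $R$-linearly
independent morphisms $\ob a\otimes M\to\ob b\otimes M$. In particular, if
$\Gamma$ acts faithfully on $M$, then so does all of $\AOBC$.
\end{corollary}

\begin{proof}
The morphisms acting as zero on $M$ form a left tensor ideal of
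$\AOBC\otimes_\Gamma R$ which meets $\End(\unit)=R$ trivially. It spans a proper
left tensor ideal of $\AOBC(\delta)$, which is zero by Theorem~\ref{T:simple}.
The morphism spaces of $\AOBC\otimes_\Gamma R$ are free over $R$, so the original
ideal is zero too. If $R=\Gamma$, the coefficients of $\delta(u)$ generate a
field of infinite transcendence degree over $\k$, so $\delta(u)$ is irrational.
\end{proof}

\end{document}
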